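\documentclass[a4paper]{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem*{rmk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Tr}{Tr}

\title{A boundary energy inequality and Hermitian Yang-Mills connections with many singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Yang Li's theorem that the $L^2$-energy of a singular Hermitian Yang-Mills connection over $B_1\subset\C^3$ does not control its number of essential singular points. The energy is bounded directly by the Dirichlet data, so no approximate solution is needed inside the ball.
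\end{abstract}

Compactness theorems in higher dimensional gauge theory start from a bound on the $L^2$-energy. Under such a bound, a sequence of Hermitian Yang-Mills (HYM) connections on a K\"ahler threefold can degenerate in two ways:
\begin{itemize}
\item (Bubbling along curves \cite{Tian}) Energy can concentrate on complex curves, whose total area is controlled by the energy bound.
\item (Point singularities \cite{BandoSiu}) The limit lives on a reflexive sheaf, which may fail to be locally free at isolated points. See \cite{Chen1}\cite{Chen2} for recent work on how such points can form.
\end{itemize}

By a \emph{singular HYM metric} we mean a Hermitian metric on the locally free locus of a reflexive sheaf, which is smooth there and has $\Lambda F=0$ and $F\in L^2$. A singular point is \emph{essential} if no change of gauge extends the connection smoothly across it. Li \cite{Li} discovered that locally the energy gives no bound on the number of such points. We reprove his theorem with an explicit constant, normalizing the norm so that the one-instanton on $\R^4$ has energy $8\pi^2$.

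\begin{thm}\label{introthm}
For each $N\geq1$ there is $\epsilon_0(N)>0$ with the following property. For $0<\epsilon<\epsilon_0(N)$ there is a rank two singular HYM metric $h_{N,\epsilon}$ over $B_1\subset\C^3_{x,y,z}$ with
\[
\int_{B_1}|F_{h_{N,\epsilon}}|^2\,dvol\leq 8\pi^3+1,
\]
whose essential singular set is $\{x=y=0,\ z\in\pi N^{-1}\Z\}\cap B_1$. In particular $B_{1/2}$ contains $N/\pi+O(1)$ essential singularities.
\end{thm}

The parameter $\epsilon$ has the same meaning as in \cite{Li}. As $\epsilon\to0$ the connections bubble along the $z$-axis, with Fueter map $z\mapsto(\sin^{1/2}(Nz),0)\in\C^2/\Z_2$. We check this in section \ref{bubbles}, which is not needed for the theorem.

Li's proof builds an approximate solution on the whole domain, by gluing the non-conical HYM metric on $\C^3$ from \cite{Linote} into a monad ansatz at every singular point. A potential estimate and weighted higher order estimates then compare the true curvature with that of the ansatz. We replace these steps by one inequality. The HYM metric $h$ that we obtain from boundary data $h_0$ satisfies
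\begin{equation}\label{key}
\int_{B_1}|F_h|^2\leq\frac12\int_{\partial B_1}|F_{h_0}|^2 .
\end{equation}
Indeed, Stokes' theorem writes the energy as an integral over the sphere. The unknown normal derivative of $h$ only changes the self-dual part of the curvature on the contact distribution, and this part enters with a favourable sign. It remains to choose $h_0$ to look like a small one-instanton transverse to the circle where the $z$-axis meets the sphere. The right side of (\ref{key}) then tends to $\frac12\cdot2\pi\cdot8\pi^2$, however many singular points lie inside.

\begin{rmk}
The sources of the argument are as follows.
\begin{itemize}
\item The sheaves, their monad description, and the use of a Dirichlet problem are due to Li \cite{Li}\cite{Linote}. We use none of the results of those papers, and we do not recover their finer description of the metric near the singular points.
\item Blowing up the singular points and degenerating the K\"ahler form is the method of Bando and Siu \cite{BandoSiu}. It was applied to the Dirichlet problem in \cite{Linote}, where a Chern-Weil boundary formula is used to show that the energy is finite.
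\item The sign observation behind (\ref{key}) is the new ingredient, as far as we know. It is a relative of Price's monotonicity formula \cite{Price} and of the boundary term in Reilly's formula \cite{Reilly}.
\end{itemize}
\end{rmk}

\section{A model monad}

Write $w=(x,y)$, and let $a,b$ be holomorphic functions of $z$. Consider the monad
\begin{equation}\label{monad}
\underline{\C}\xrightarrow{\ \alpha=(x,y,a,0)^t\ }\underline{\C^4}\xrightarrow{\ \beta=(-y,x,0,b)\ }\underline{\C},
\end{equation}
with the standard Hermitian structures. Where $\alpha$ and $\beta$ are nonzero, we identify the cohomology bundle $\ker\beta/\operatorname{Im}\alpha$ with $V=\ker\beta\cap\ker\alpha^\dagger$. Its Chern connection is $\Pi\circ d$, where
\[
\Pi=1-\frac{\alpha\alpha^\dagger}{|\alpha|^2}-\frac{\beta^\dagger\beta}{|\beta|^2}
\]
is the orthogonal projection onto $V$. Since $\beta\alpha=0$, the curvature $\Pi\,d\Pi\wedge d\Pi\,\Pi$ is given by the usual formula (\emph{cf.} \cite[Chapter 3]{DK})
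\begin{equation}\label{curvature}
F=\Pi\left(\frac{d\alpha\wedge d\alpha^\dagger}{|\alpha|^2}+\frac{d\beta^\dagger\wedge d\beta}{|\beta|^2}\right)\Pi .
\end{equation}

\begin{lem}\label{monadlemma}
At a point where $|b|\leq|a|$, every $s\in V$ satisfies
\begin{equation}\label{s1s2}
|s_1|^2+|s_2|^2\leq\frac{|a|^2}{|\alpha|^2}|s|^2,
\end{equation}
and for an absolute constant $C$,
\[
|F|\leq\frac{C}{|\beta|^2}\left(\frac{|a|^2}{|\alpha|^2}+|a'|^2+|b'|^2\right).
\]
At a point where $|b|=|a|$, we also have $|\Lambda F|\leq C(|a'|^2+|b'|^2)|\alpha|^{-2}$.
\end{lem}

\begin{proof}
The equations of $V$ are $\bar xs_1+\bar ys_2=-\bar as_3$ and $-ys_1+xs_2=-bs_4$. Adding their squared moduli,
\[
|w|^2(|s_1|^2+|s_2|^2)=|a|^2|s_3|^2+|b|^2|s_4|^2\leq|a|^2(|s|^2-|s_1|^2-|s_2|^2),
\]
which is (\ref{s1s2}). The bound on $F$ follows from (\ref{curvature}), (\ref{s1s2}) and $|\beta|\leq|\alpha|$, because
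\[
(d\alpha^\dagger)s=s_1d\bar x+s_2d\bar y+s_3\overline{a'}d\bar z,\qquad
(d\beta)s=-s_1dy+s_2dx+s_4b'dz .
\]
For the last claim, $|\alpha|=|\beta|$ and
\[
\sqrt{-1}\Lambda(d\alpha\wedge d\alpha^\dagger+d\beta^\dagger\wedge d\beta)=2\,\mathrm{diag}(0,0,|a'|^2,-|b'|^2).\qedhere
\]
\end{proof}

\begin{eg}\label{ADHM}
(One-instantons) If $a,b$ are constants with $|a|=|b|>0$, then (\ref{monad}) is the ADHM monad of an anti-self-dual connection of charge one on $\C^2_w$ \cite[Chapter 3]{DK}. Its energy is $8\pi^2$, for all such $a,b$. In the moduli space $\C^2/\Z_2$ of framed one-instantons centred at the origin, it is the point $((ab)^{1/2},0)$.
\end{eg}

\section{Boundary ansatz}\label{ansatz}

Let $f$ be holomorphic near the closed unit disc, with simple zeros $z_1,\dots,z_m$ inside and no zero on the unit circle. For Theorem \ref{introthm} we will take $f=\sin(Nz)$. From now on $0<\epsilon\leq1$, and constants may depend on $f$ but not on $\epsilon$, unless written $C_\epsilon$.

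Dividing $f$ by the Blaschke product $\mathcal{B}=\prod_j\frac{z-z_j}{1-\bar z_jz}$ leaves a function without zeros on a slightly larger disc. Let $a$ be a holomorphic square root of $f/\mathcal B$, and put $b=a\mathcal B$. Then
\[
f=ab,\qquad a\neq0\text{ and }|b|\leq|a|\ \text{ for }|z|\leq1,\qquad |b|=|a|\ \text{ for }|z|=1 .
\]
Let $E$ be the cohomology sheaf of the monad
\begin{equation}\label{mainmonad}
\alpha=(x,y,\epsilon a,0)^t,\qquad\beta=(-y,x,0,\epsilon b)
\end{equation}
over $\overline{B_1}$, and let $h_0$ be the induced metric. Every class in $E$ has a unique representative with $s_3=0$, so
\[
E\simeq\ker(\underline{\C^3}\xrightarrow{\ v\ }\underline{\C}),\qquad v=(-y,x,\epsilon b).
\]
Thus $E$ is reflexive of rank two, and locally free away from $P=\{(0,0,z_j)\}_{j=1}^m$. The components of $v$ are local coordinates around each point of $P$. The next observation is standard (\emph{cf.} \cite[section 3]{Chen2}).

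\begin{lem}\label{essential}
Each point of $P$ is an essential singularity of every connection on $E|_{B_1\setminus P}$.
\end{lem}

\begin{proof}
Identify a small sphere $\{|v|=\delta\}$ around the point with $S^5$ by $q=\bar v/\delta$. The fibre of $E$ at $q$ is the Hermitian complement $q^\perp$, so $E\oplus\underline{\R}\simeq TS^5$. As $S^5$ is not parallelizable \cite{BottMilnor}, $E$ is nontrivial on this sphere. Hence it does not extend across the point even as a topological bundle.
\end{proof}

\begin{lem}\label{boundaryenergy}
On the unit sphere $S=\partial B_1$, we have $\displaystyle\lim_{\epsilon\to0}\int_S|F_{h_0}|^2=16\pi^3$.
\end{lem}

\begin{proof}
We have $C^{-1}(|w|^2+\epsilon^2)\leq|\alpha|^2$ and $|w|^2+\epsilon^2\leq2$ on $\overline{B_1}$. So Lemma \ref{monadlemma}, applied to $\epsilon a$ and $\epsilon b$, gives
\begin{equation}\label{F0bound}
|F_{h_0}|\leq\frac{C\epsilon^2}{|\beta|^2(|w|^2+\epsilon^2)}\qquad\text{on }\overline{B_1}\setminus P.
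\end{equation}
The smooth function $|a|^2-|b|^2$ vanishes on the unit circle, so it is at most $C(1-|z|^2)$, which equals $C|w|^2$ on $S$. Hence $|\alpha|^2-|\beta|^2\leq C\epsilon^2|w|^2$ on $S$, and for small $\epsilon$ we get $|\beta|^2\geq\frac12|\alpha|^2$ there. Therefore
\[
|F_{h_0}|\leq C\epsilon^2(|w|^2+\epsilon^2)^{-2}\qquad\text{on }S.
\]
Parametrize $S$ by $w=\epsilon W$ and $z=e^{i\theta}(1-|w|^2)^{1/2}$. The area element is exactly $\epsilon^4d\theta\,dvol(W)$, and $\epsilon^4|F_{h_0}|^2\leq C(1+|W|^2)^{-4}$. For fixed $(\theta,W)$, formula (\ref{curvature}) shows that $\epsilon^4|F_{h_0}|^2$ tends to the energy density at $W$ of the instanton in Example \ref{ADHM} with parameters $a(e^{i\theta}),b(e^{i\theta})$. By dominated convergence, the integral tends to $2\pi\cdot8\pi^2$.
\end{proof}

\section{Dirichlet problem}

We quote two results, both about smooth vector bundles.

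\begin{thm}[Donaldson {\cite[Theorem 1]{Donaldson}}]\label{Dirichlet}
On a holomorphic vector bundle over a compact connected K\"ahler manifold with nonempty smooth boundary, any smooth Hermitian metric given along the boundary has a unique extension which is smooth up to the boundary and satisfies $\Lambda F=0$.
\end{thm}

\begin{thm}[Interior estimate]\label{interior}
Let $\omega_j$ be K\"ahler forms on an open set $U\subset\C^n$, converging in $C^\infty_{loc}$ to a K\"ahler form. Let $H_j$ be Hermitian metrics on the trivial holomorphic bundle with $\Lambda_{\omega_j}F_{H_j}=0$ and $C^{-1}\leq H_j\leq C$. Then a subsequence of $H_j$ converges in $C^\infty_{loc}(U)$.
\end{thm}

The second is the $C^{1,\alpha}$ estimate of Bando and Siu \cite[Proposition 1]{BandoSiu}, followed by Schauder theory.

\subsection{Boundary inequality}

Put $\rho=|\vec x|^2-1$, where $\vec x=(x,y,z)$, and $\lambda=\frac{\sqrt{-1}}4(\bar\partial\rho-\partial\rho)$. Then $d\lambda$ is the Euclidean K\"ahler form $\omega$.

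\begin{lem}\label{boundarylemma}
Let $h$ and $h_0$ be smooth Hermitian metrics on a holomorphic bundle over a neighbourhood of $S$ in $\overline{B_1}$, with $h=h_0$ on $S$. Then
\[
\int_S\Tr(F_h\wedge F_h)\wedge\lambda\leq\frac12\int_S|F_{h_0}|^2 .
\]
\end{lem}

\begin{proof}
Let $\xi=TS\cap J(TS)$ be the contact distribution, with its complex orientation. It has real rank four, and $\omega|_\xi$ is self-dual. Write $F^\pm$ for the self-dual and anti-self-dual parts of $F|_\xi$. The form $\lambda$ vanishes on $\xi$, and $2\lambda\wedge vol_\xi$ is the area form of $S$. Hence
\[
\int_S\Tr(F_h\wedge F_h)\wedge\lambda=\frac12\int_S\left(|F_h^-|^2-|F_h^+|^2\right).
\]
It suffices to show that $F_h^-=F_{h_0}^-$.

Write $h=h_0(g\,\cdot,\cdot)$. The boundary condition gives $g=1+\rho\psi$ for a smooth endomorphism $\psi$. Then
\[
F_h-F_{h_0}=\bar\partial(g^{-1}\partial_{h_0}g)=\bar\partial\left(g^{-1}\psi\,\partial\rho+\rho\,g^{-1}\partial_{h_0}\psi\right).
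\]
On $S$ we have $\rho=0$ and $g=1$, and both $\partial\rho$ and $\bar\partial\rho$ vanish on $\xi$. The only surviving term is
\[
(F_h-F_{h_0})|_\xi=\psi\,\bar\partial\partial\rho|_\xi=2\sqrt{-1}\,\psi\,\omega|_\xi,
\]
which is self-dual.
\end{proof}

\subsection{Existence and energy bound}

\begin{prop}\label{existence}
For each $\epsilon$, the sheaf $E$ of section \ref{ansatz} carries a singular HYM metric $h=h_\epsilon$ over $B_1$ which is smooth away from $P$ and satisfies (\ref{key}).
\end{prop}

\begin{proof}
Let $\tilde B$ be the blow up of $\overline{B_1}$ at $P$. We keep the names $\omega,\lambda,v$ for their pullbacks. Since $v$ gives coordinates at each point of $P$, the map $[v]$ to $\mathbb P^2$ extends holomorphically to $\tilde B$. So $E$ extends to a holomorphic subbundle $\tilde E\subset\underline{\C^3}$ over $\tilde B$.

As usual for a blow up, there is a closed real $(1,1)$-form $\eta$, supported in the interior of $\tilde B$, such that $\omega_t=\omega+t\eta$ is K\"ahler for all small $t>0$. Theorem \ref{Dirichlet} provides an $\omega_t$-HYM metric $h^t$ on $\tilde E$ with $h^t=h_0$ on $S$. Denote its curvature by $F_t$.

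\emph{Energy.} The condition $\Lambda_{\omega_t}F_t=0$ gives the pointwise identity $|F_t|^2dvol_{\omega_t}=\Tr(F_t\wedge F_t)\wedge\omega_t$. Since $\omega_t=d\lambda+t\eta$, Stokes' theorem yields
\[
\int_{\tilde B}|F_t|^2dvol_{\omega_t}=\int_S\Tr(F_t\wedge F_t)\wedge\lambda+t\int_{\tilde B}\Tr(F_t\wedge F_t)\wedge\eta .
\]
The last integral does not depend on $t$, because $\Tr(F_t\wedge F_t)$ changes by exact forms, while $\eta$ is closed and vanishes near $S$. By Lemma \ref{boundarylemma},
\begin{equation}\label{energyt}
\int_{\tilde B}|F_t|^2dvol_{\omega_t}\leq\frac12\int_S|F_{h_0}|^2+C_\epsilon t .
\end{equation}

\emph{Compactness.} By the Bochner formula, the squared $h^t$-norm of a holomorphic section of $\tilde E$ or $\tilde E^*$ is $\omega_t$-subharmonic. It is therefore bounded by its maximum on $S$, which is independent of $t$. Apply this to the three coordinate functionals on $\C^3$, viewed as sections of $\tilde E^*$, and to the three sections $v\times e_i$ of $\tilde E$, where $\times$ is the complex bilinear cross product. Away from $P$, any $s\in\ker v$ equals $v\times u$ with $u=|v|^{-2}s\times\bar v$. Hence, with $|s|$ the Euclidean norm on $\C^3$,
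\begin{equation}\label{C0}
C_\epsilon^{-1}|s|\leq|s|_{h^t}\leq C_\epsilon|v|^{-1}|s|\qquad\text{on }\overline{B_1}\setminus P,
\end{equation}
uniformly in $t$. By Theorem \ref{interior}, along some sequence $t\to0$ the metrics $h^t$ converge in $C^\infty_{loc}(B_1\setminus P)$ to a metric $h$ with $\Lambda_\omega F_h=0$. Fatou's lemma turns (\ref{energyt}) into (\ref{key}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{introthm}]
The zeros of $f=\sin(Nz)$ are simple, and none lies on the unit circle because $\pi$ is irrational. Let $h_{N,\epsilon}$ be the metric of Proposition \ref{existence}. By Lemma \ref{essential} its essential singular set is exactly $P$, which has $2\lfloor N/2\pi\rfloor+1$ points in $B_{1/2}$. By (\ref{key}) and Lemma \ref{boundaryenergy},
\begin{equation}\label{limsup}
\limsup_{\epsilon\to0}\int_{B_1}|F_{h_{N,\epsilon}}|^2\leq8\pi^3 .
\end{equation}
The right side is independent of $N$, so we can choose $\epsilon_0(N)$ as required.
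\end{proof}

\begin{rmk}
The bound (\ref{limsup}) holds for every $f$ as in section \ref{ansatz}. Taking $f$ to be a polynomial, we can place the singularities at any finite set of points of the $z$-axis in $B_1$. For instance $f=z^N-4^{-N}$ gives exactly $N$ of them, all in $B_{1/2}$.
\end{rmk}

\subsection{Transverse bubbles}\label{bubbles}

Finally we verify that our metrics bubble along the $z$-axis in the same way as those of \cite{Li}. Here we do compare $h$ with a monad metric, as Li does, but only qualitatively.

\begin{prop}
Fix $f$ and let $\epsilon\to0$.
\begin{enumerate}
\item If $|\zeta|<1$ and $f(\zeta)\neq0$, the pullbacks of the Chern connections of $h_\epsilon$ by $\vec x\mapsto(0,0,\zeta)+\epsilon\vec x$ converge in $C^\infty_{loc}(\C^3)$, up to gauge, to the pullback of the one-instanton with parameter $(f(\zeta)^{1/2},0)$.
\item The measures $|F_{h_\epsilon}|^2dvol$ on $B_1$ converge weakly to $8\pi^2\,\mathcal H^2\lfloor\{w=0\}$.
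\end{enumerate}
\end{prop}

\begin{proof}
For two metrics on $E$, put
\[
\sigma(k,h)=\log\tfrac14\left(\Tr(k^{-1}h)+\Tr(h^{-1}k)\right)\geq0 .
\]
This tends to zero exactly when $k^{-1}h\to1$. If $h$ is HYM, then $\Delta\sigma(k,h)\geq-C|\Lambda F_k|$ with an absolute constant \cite[Lemma 3.1]{Simpson}. Let $\Gamma(\vec x)=|\vec x|^{-4}$.

We first show that $\sigma(h_0,h)\to0$ in $L^1(B_1)$. Fix $\epsilon$ for the moment, and take a collar of $S$ disjoint from $P$ and from the support of $\eta$. There $\sigma(h_0,h^t)$ is bounded by (\ref{C0}) and has Laplacian bounded below, both uniformly in $t$, and it vanishes on $S$. By the maximum principle it is at most $C_\epsilon(1-|\vec x|^2)$ on the collar. So $\sigma(h_0,h)$ tends to zero at $S$. Near $P$ it grows at most logarithmically, by (\ref{C0}) and because $h_0$ is uniformly equivalent to the Euclidean metric on $\ker v$. This growth is slower than the pole of $\Gamma$, so the maximum principle on $B_1\setminus P$ gives
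\[
\sigma(h_0,h)\leq C\,\Gamma*(1_{B_1}|\Lambda F_{h_0}|).
\]
By (\ref{F0bound}) we have $|F_{h_0}|\leq C\epsilon|w|^{-3}$, so the right side is $O(\epsilon)$ in $L^1(B_1)$.

Now let $U\subset B_1$ be a small ball around $(0,0,\zeta)$, on whose closure $f\neq0$, and choose $c=(b/a)^{1/2}$ there. The map $T=\mathrm{diag}(c^{-1},c^{-1},1,1)$ identifies $E|_U$ with the cohomology of the monad (\ref{mainmonad}) in which $a$ and $b$ are both replaced by $ac=b/c=f^{1/2}$. Let $k$ be the metric induced by this new monad, and put $\mu=\epsilon^2/(|w|^2+\epsilon^2)$. Since $|c|\leq1$, Lemma \ref{monadlemma} gives
\[
h_0\leq k\leq(1+C\mu)h_0,\qquad|\Lambda F_k|\leq C\mu,
\]
with constants depending on $U$. As $\mu\to0$ in $L^4(U)$, we see that $\sigma(k,h)\to0$ in $L^1(U)$, and that $\Gamma*(1_U\mu)\to0$ uniformly by H\"older's inequality. The function $\sigma(k,h)-C\,\Gamma*(1_U\mu)$ is subharmonic on $U$ for suitable $C$. By the mean value inequality, $\sigma(k,h)\to0$ locally uniformly on $U$.

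After rescaling by $\epsilon$ around $(0,0,\zeta)$ and dividing both maps by $\epsilon$, the new monad is (\ref{monad}) with both functions equal to $f^{1/2}(\zeta+\epsilon z)$. Its cohomology is $\ker(-y,x,f^{1/2}(\zeta+\epsilon z))$, which we identify with $\ker(-y,x,f^{1/2}(\zeta))$ by scaling the last component. The rescaled $k$ then converges smoothly to the instanton metric of Example \ref{ADHM}. The rescaled $h$ converges to the same limit locally uniformly, hence smoothly by Theorem \ref{interior}. This proves the first claim.

For the second, let $\phi\geq0$ be continuous with compact support in $B_1$. The first claim and the scale invariance of four dimensional energy give
\[
\liminf_{\epsilon\to0}\int_{\{z=\zeta\}}\phi\,|F_{h_\epsilon}|^2\,d\mathcal H^4\geq8\pi^2\phi(0,0,\zeta)\qquad\text{when }f(\zeta)\neq0 .
\]
By Fatou's lemma in $\zeta$, every subsequential weak limit of the energy measures dominates $8\pi^2\,\mathcal H^2\lfloor\{w=0\}$. This measure has mass $8\pi^3$ in $B_1$, so (\ref{limsup}) forces equality.
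\end{proof}

\end{document}
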